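\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Infinitely generated symmetry algebras]{Superintegrable systems with infinitely generated symmetry algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first integrals, polynomial in the momenta, of a maximally superintegrable system need not be finitely generated, even when Poisson brackets are allowed along with sums and products. This happens in every dimension $n\geq 3$. The examples are explicit. They include the geodesic flow of a complete real-analytic Riemannian metric on $\R^3$, and a particle in Euclidean $3$-space in a bounded static electromagnetic field. The obstruction is a pair of reflections, attached to two hypersurfaces in the complexified phase space, whose product has infinite order.
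\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mechanical system with $n$ degrees of freedom is \emph{maximally superintegrable} if it has $2n-1$ functionally independent first integrals that are polynomial in the momenta. The Kepler problem and the harmonic oscillator are the classical examples. Such systems are studied largely through their \emph{symmetry algebras}, the Poisson algebras formed by their polynomial integrals (see e.g.\ \cite{KKM,MPW} and the references there). In the familiar cases a finite list of integrals closes, in the sense that all brackets are polynomials in the members of the list. For instance, nondegenerate second order systems in the plane give quadratic algebras \cite{Das,KKM}, and on a space of constant curvature every polynomial integral of the geodesic flow is a polynomial in the linear ones \cite{Tak,Tho}.

Functional independence gives little control over this algebra. Every integral is locally a function of $2n-1$ independent ones, but it need not be a polynomial in them or in their brackets, so new generators may appear in high degree. The algebraic structures attached to maximal superintegrability are one of the themes of the recent problem list \cite{BKM}. The question treated here is the most basic one about them, and we know of no published answer to it.

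\begin{problem}\label{prob}
Can all polynomial integrals of a maximally superintegrable system be obtained from finitely many of them by linear combinations, products and Poisson brackets?
\end{problem}

\medskip
\noindent\textbf{Main result and plan of the paper.}
We use coordinates $(x,y_1,\dots,y_{n-1})$ on $\R^n$, with conjugate momenta $(p,k_1,\dots,k_{n-1})$. Let $u\colon\R\to(0,1)$ be the real-analytic diffeomorphism defined by
\begin{equation}\label{eq:u}
 x=(1-u)^{-7/2}-u^{-7/2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\geq 3$, and let $H$ be one of the following Hamiltonians on $T^*\R^n$:
\begin{itemize}
\item[(a)] the geodesic Hamiltonian of the complete real-analytic Riemannian metric
\[
 g=dx^2+\frac{dy_1^2}{1-u(x)}+\frac{dy_2^2}{u(x)}+\sum_{a=3}^{n-1}dy_a^2;
\]
\item[(b)] the Hamiltonian of a charged particle in Euclidean space given by
\[
 H=p^2+\big(k_1+u(x)\big)^2+\sum_{a=2}^{n-1}k_a^2-u(x)^2 .
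\]
\end{itemize}
Then $H$ is maximally superintegrable, and its algebra of polynomial integrals is not finitely generated as a Poisson algebra. In particular, it is not finitely generated as a commutative algebra.
\end{theorem}

So Problem~\ref{prob} has a negative answer already for three degrees of freedom. In case (a), for every $d$, the metric has a Killing tensor that cannot be produced from its Killing tensors of rank at most $d$. Case (b) belongs to the class of electromagnetic systems studied in \cite{MSW}. We do not treat $n=2$, or Euclidean systems without a magnetic field.

Both Hamiltonians are members of one family, which is introduced in Section~\ref{sec:family}. There we solve the Hamilton--Jacobi equation and obtain angle variables $\theta_a$ that are rational in the momenta. Their only poles are the zero sets of two quadratic integrals $L_1$ and $L_2$. Every polynomial integral turns out to be a polynomial in the $\theta_a$ whose coefficients are rational in $k$ and $H$. It remains to decide when the poles of such an expression cancel, and we do so in three steps.

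\begin{itemize}
\item In Section~\ref{sec:poles} we treat each hypersurface $L_i=0$ separately. The condition found there is described by a finite set of generators (Proposition~\ref{prop:criterion}).
\item In Section~\ref{sec:crossing} we expand integrals around the locus $L_1=L_2=0$. Each hypersurface forces the term of order zero to be invariant under a reflection of a plane. The two reflections generate an infinite group, so very few terms of order zero can occur (Proposition~\ref{prop:initial}).
\item In Section~\ref{sec:final} we show that in order four an arbitrary polynomial on that plane does occur (Lemma~\ref{lem:lift}). Together, the last two facts exhibit the symmetry algebra as an increasing union of proper Poisson subalgebras.
\end{itemize}

\medskip
\noindent\textbf{Relation to earlier work.}
Building polynomial integrals from the angle variables of a separable system is a standard method, see \cite{MPW,Tsi}. Profiles that are sums of half-integer powers, like \eqref{eq:u}, appear in the theory of superintegrable surfaces with a Killing vector field, developed by Matveev and Shevchishin \cite{MS} and by Valent \cite{Val}. Kiyohara \cite{Kiy} constructed metrics with irreducible integrals of any prescribed degree; there the metric depends on the degree.

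Problem~\ref{prob} is a mechanical counterpart of Hilbert's fourteenth problem. Since Nagata \cite{Nag} it has been known that rings of invariants may fail to be finitely generated, and Daigle and Freudenburg \cite{DF} showed this for a single polynomial flow in five variables. Our proof does not use these examples. The mechanism is closer to one known from gluing constructions in algebraic geometry, where two involutions generating an infinite group obstruct finiteness, cf.\ \cite{Kol}.

\section{A family of superintegrable systems}\label{sec:family}

\subsection{Preliminaries}\label{subsec:prelim}
The Poisson bracket on $T^*\R^n$ is normalized by $\{x,p\}=1$ and $\{y_a,k_c\}=\delta_{ac}$. We consider Hamiltonians $H$ of degree two in the momenta whose quadratic part is positive definite, and hence defines a Riemannian metric. An \textbf{integral} is a polynomial $F$ in the momenta, with smooth coefficients, such that $\{F,H\}=0$. We allow complex coefficients, and write $\cR$ for the Poisson algebra of all integrals. It is the complexification of the algebra of real integrals.

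We need one classical fact: on a connected Riemannian manifold, the Killing tensors of any given rank form a finite-dimensional space (see \cite{Tak,Tho}). The part of highest degree of an integral is a Killing tensor. Hence the space $\cR_{\leq d}$ of integrals of degree at most $d$ is finite-dimensional.

\subsection{The Hamiltonians}
Let $n\geq 3$, and let $Q_1,Q_2$ be real polynomials of degree at most two in $k=(k_1,\dots,k_{n-1})$. Put
\[
 b=Q_2-Q_1,\qquad J=\det\frac{\partial(Q_1,Q_2)}{\partial(k_1,k_2)} .
\]
We make two assumptions:
\begin{itemize}
\item[(1)] the quadratic part of $(1-u)Q_1+uQ_2$ is positive definite for $0<u<1$;
\item[(2)] there is a point $k^0\in\C^{n-1}$ with $b(k^0)=0$ and $J(k^0)\neq0$.
\end{itemize}
By (2), the differential of $b$ is nonzero at $k^0$, so $b$ is not constant. In the rest of the paper,
\begin{equation}\label{eq:H}
 H=p^2+\big(1-u(x)\big)Q_1(k)+u(x)Q_2(k).
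\end{equation}

\begin{remark}\label{rem:examples}
Case (a) of Theorem~\ref{thm:main} is obtained from $Q_i=k_i^2+\sum_{a\geq3}k_a^2$. Here $J=4k_1k_2$, and (2) holds at $k_1=k_2=1$. The metric is complete because it dominates the Euclidean metric. Case (b) is obtained from $Q_1=\sum_a k_a^2$ and $Q_2=Q_1+2k_1$. Here $J=-4k_2$, and (2) holds at $k_1=0$, $k_2=1$.
\end{remark}

The momenta $k_a$ are integrals, and so are $L_1=H-Q_1$ and $L_2=H-Q_2$. With
\[
 u_1=u,\quad u_2=1-u,\qquad b_1=b=L_1-L_2,\quad b_2=-b,
\]
we have
\begin{equation}\label{eq:L}
 L_i=p^2+u_ib_i,\qquad p^2=(1-u)L_1+uL_2 .
\end{equation}
The set-up is symmetric under exchanging $Q_1$ with $Q_2$ and $u$ with $1-u$, that is, $x$ with $-x$. We write
\[
 A=\C[k,H],\qquad K=\C(k,H).
\]

\subsection{Angle variables}
Let $\Omega\subset T^*\R^n$ be the open set where $p$, $L_1$ and $L_2$ are positive. It meets every cotangent fibre in a nonempty open set. So an identity between functions rational in the momenta holds everywhere once it holds on $\Omega$. By \eqref{eq:L}, the functions $(x,y,k,H)$ identify $\Omega$ with $\R^n\times U$, where $U$ is the connected set $\{(k,H): L_1>0,\ L_2>0\}$. Partial derivatives will refer to these coordinates.

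Set $v_i=p/\sqrt{u_i}$, so that $v_i^2+b_i=L_i/u_i$, and define
\begin{equation}\label{eq:S}
 S=7\left(\frac{G(v_2,b_2)}{L_2^3}-\frac{G(v_1,b_1)}{L_1^3}\right),
 \qquad G(v,b)=\int_0^v s^2(s^2+b)^2\,ds .
\end{equation}

\begin{proposition}\label{prop:super}
The functions $\theta_a=y_a+\partial S/\partial k_a$ satisfy
\begin{equation}\label{eq:canonical}
 \{\theta_a,\theta_c\}=0,\qquad \{\theta_a,f\}=\frac{\partial f}{\partial k_a}\quad (f\in K),
\end{equation}
and $I_a=(L_1L_2)^4\theta_a$ is an integral. The $2n-1$ integrals $H,k_a,I_a$ are functionally independent, so $H$ is maximally superintegrable.
\end{proposition}

\begin{proof}
At fixed $(k,H)$ we have $2v_i\,dv_i=-L_iu_i^{-2}du_i$. Therefore
\[
 \frac{\partial}{\partial u_i}G(v_i,b_i)=-\frac{v_iL_i^3}{2u_i^4}=-\frac12\,p\,L_i^3\,u_i^{-9/2}.
\]
This gives $\partial S/\partial u=\frac72\,p\,(u_1^{-9/2}+u_2^{-9/2})=p\,dx/du$, i.e.\ $\partial S/\partial x=p$. Thus $S+\sum_a k_ay_a$ is a complete integral of the Hamilton--Jacobi equation. The pairs $(\theta_a,k_a)$ and $(\partial S/\partial H,H)$ are then canonical coordinates on $\Omega$. This proves \eqref{eq:canonical}, and shows that $H,k_a,I_a$ commute with $H$ and are independent on $\Omega$.

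Next, $\partial(v_i^2)/\partial k_a$ is polynomial in $k$, and
\[
 \frac{\partial}{\partial k_a}G(v_i,b_i)=\frac12\,v_i(v_i^2+b_i)^2\,\frac{\partial (v_i^2)}{\partial k_a}
 +\frac{\partial G}{\partial b}(v_i,b_i)\,\frac{\partial b_i}{\partial k_a}.
\]
The right-hand side is polynomial in $(p,k)$, with coefficients analytic in $x$. Hence $I_a$ is polynomial in the momenta with analytic coefficients. By analyticity, independence holds on a dense open set.
\end{proof}

\begin{remark}
With $f=(L_1L_2)^4$ one finds $\{I_a,k_c\}=f\delta_{ac}$ and $\{I_a,I_c\}=(\partial_{k_a}f)I_c-(\partial_{k_c}f)I_a$. So these $2n-1$ integrals do close polynomially. Theorem~\ref{thm:main} says that neither this subalgebra nor any other finitely generated one contains all the integrals.
\end{remark}

\subsection{The form of an arbitrary integral}
By \eqref{eq:canonical}, the polynomial ring $K[\theta]=K[\theta_1,\dots,\theta_{n-1}]$ is a Poisson algebra of functions that commute with $H$ and are rational in the momenta. It contains every integral.

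\begin{proposition}\label{prop:form}
We have $\cR\subseteq A[L_1^{-1},L_2^{-1}][\theta]$.
\end{proposition}

\begin{proof}
In the coordinates $(x,\theta,k,H)$ on $\Omega\cong\R^n\times U$, the Hamiltonian vector field of $H$ is $2p\,\partial/\partial x$. So on $\Omega$ an integral is a function of $(\theta,k,H)$ alone.

We first show that integrals are polynomial in $y$. The commuting operators $\partial/\partial y_a$ preserve the finite-dimensional space $\cR_{\leq d}$, so it suffices to see that their joint eigenvalues vanish. Let $F\neq0$ be a joint eigenvector with eigenvalue $\lambda\in\C^{n-1}$. Then $F=e^{\lambda\cdot\theta}f(k,H)$ on $\Omega$, with $f\neq0$. Setting $y=0$, we see that for each $x$ the function $f\exp(\lambda\cdot\partial_kS)$ is algebraic in $(k,H)$. Taking the ratio for two values $x$ and $x'$ shows that $e^h$ is algebraic, where
\[
 h=\lambda\cdot\partial_kS\,\Big|_{x'}^{x}
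 =-\int_{x'}^{x}\frac{\lambda\cdot\partial_k\big((1-u)Q_1+uQ_2\big)}{2p}\,dx .
\]
By \eqref{eq:S}, $h$ is algebraic too, so it is constant on $U$. It tends to zero as $H\to\infty$, so $h=0$. Differentiating in $x$ gives $\lambda\cdot\partial_k((1-u)Q_1+uQ_2)=0$ for all $k$. Assumption (1) now yields $\lambda=0$.

Thus any integral is a finite sum $F=\sum_\alpha f_\alpha(k,H)\theta^\alpha$ on $\Omega$. Fix $x$. Substituting $y=\theta-\partial_kS$ into $F$ shows that
\begin{equation}\label{eq:coeff}
 f_\alpha\in\C[p,k][L_1^{-1},L_2^{-1}]\subset K\Big(\sqrt{(1-u)L_1+uL_2}\Big).
\end{equation}
For two different values of $x$, the radicands are non-proportional irreducible elements of $A$. The two quadratic extensions therefore intersect in $K$, and $f_\alpha\in K$. By \eqref{eq:L} and \eqref{eq:coeff}, $f_\alpha$ satisfies a monic equation over the normal ring $A[L_1^{-1},L_2^{-1}]$, so it lies in that ring.
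\end{proof}

\section{Cancellation of poles}\label{sec:poles}

For fixed $x$, an element of $K[\theta]$ is a polynomial in $y$ whose coefficients are rational functions of $(p,k)\in\C^n$. We call it \textbf{regular along $L_i$} if, for every $x$, these coefficients have no pole along any component of the hypersurface $L_i=0$. In this section we describe the elements that are regular along $L_1$.

\subsection{Adapted variables}
For a derivation $D=\sum_a c_a\,\partial/\partial k_a$ with $c_a\in K$, put
\[
 \theta(D)=\sum_a c_a\theta_a=\sum_a c_ay_a+DS .
\]
By \eqref{eq:canonical},
\begin{equation}\label{eq:brackets}
 \{\theta(D),f\}=Df\quad(f\in K),\qquad \{\theta(D),\theta(D')\}=\theta([D,D']).
\end{equation}
At fixed $H$, the functions $L_1,L_2,k_3,\dots,k_{n-1}$ are local coordinates wherever $J\neq0$. Let $D_1,D_2,D_3,\dots,D_{n-1}$ be the corresponding commuting derivations. Over $A[J^{-1}]$ they span the same module as the $\partial/\partial k_a$. We set
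\[
 \tau_i=\theta(D_i)\quad(i=1,2),\qquad \eta_a=\theta(D_a)\quad(3\leq a\leq n-1).
\]
When $n=3$ there are no variables $\eta_a$. The main role will be played by
\begin{equation}\label{eq:X}
 X_1=L_2(7L_1D_1+6L_2D_2),\qquad X_2=L_1(6L_1D_1+7L_2D_2),\qquad \xi_i=\theta(X_i).
\end{equation}
These definitions respect the symmetry exchanging the indices $1$ and $2$. The linear change of variables from $\theta$ to $(\xi_1,\xi_2,\eta)$ is invertible over $A[(JL_1L_2)^{-1}]$, and \eqref{eq:brackets} gives
\begin{equation}\label{eq:xibrackets}
 \{\xi_1,\xi_2\}=7(L_2\xi_2-L_1\xi_1),\qquad \{\xi_i,\eta_a\}=\{\eta_a,\eta_c\}=0 .
\end{equation}

To the hypersurface $L_1=0$ we attach the linear forms
\begin{equation}\label{eq:mu}
 \zeta=L_1^2\tau_1=\frac1{13}\Big(7\,\frac{L_1}{L_2}\,\xi_1-6\,\xi_2\Big),\qquad
 \mu=\xi_1-\frac76\Big(1-\frac{L_1}{6L_2}\Big)\zeta,
\end{equation}
and the elements
\begin{equation}\label{eq:TW}
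 T=L_1^2\zeta,\qquad W=\zeta^2-\Delta,\qquad
 \Delta=\frac{16}{225}\cdot\frac{(6L_2+L_1)^2(L_2-L_1)^5}{L_1^4}.
\end{equation}
Two features of these formulas will be used repeatedly. The change of variables from $(\xi_1,\xi_2)$ to $(\mu,\zeta)$ is invertible over $\C[L_1/L_2]$. Also, $\Delta$ is homogeneous of degree $3$ in $(L_1,L_2)$.

\subsection{A criterion for regularity}

\begin{lemma}\label{lem:local}
Fix $x$, and let $(p,k)\in\C^n$ be a point with $L_1=0$ and $bJ\neq0$. Then $\mu,W,T,\eta_a$ are holomorphic near this point. At the point itself, $(\mu,W,\eta)$ is an invertible affine function of $y$, and $T$ equals the nonzero constant $\frac85(p/\sqrt u)^7$.
\end{lemma}

\begin{proof}
At the given point $p^2=-ub\neq0$ and $L_2=-b\neq0$. In particular $(k,H)$ are holomorphic coordinates nearby. Let $\beta$ be the local square root of $-b=L_2-L_1$ that agrees with $v_1$ at the point. Then $v_1-\beta=L_1/(u(v_1+\beta))$. Hence
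\[
 G(v_1,b)-G(\beta,b)=\int_\beta^{v_1}s^2(s^2-\beta^2)^2\,ds
\]
is divisible by $L_1^3$. Since $G(\beta,-\beta^2)=\frac{8}{105}\beta^7$, the difference $S-\sigma$ is holomorphic, where
\[
 \sigma=-\frac8{15}\cdot\frac{\beta^7}{L_1^3}.
\]
The function $\sigma$ depends on $L_1$ and $L_2$ only. So $\tau_i^\circ=\tau_i-D_i\sigma$ and $\eta_a$ are holomorphic, and $(\tau_1^\circ,\tau_2^\circ,\eta)$ is an invertible affine function of $y$.

Differentiating $\sigma$ gives
\[
 L_1D_1\sigma=\frac4{15}\cdot\frac{(6L_2+L_1)\beta^5}{L_1^3},\qquad
 L_2D_2\sigma=-\frac4{15}\cdot\frac{7L_2\beta^5}{L_1^3}.
\]
Put $\gamma=\frac4{15}(6L_2+L_1)\beta^5$, so that $\Delta=\gamma^2/L_1^4$. Then
\[
 \zeta=\frac{\gamma}{L_1^2}+L_1^2\tau_1^\circ,\qquad
 \xi_1=\frac4{15}\cdot\frac{7L_2\beta^5}{L_1^2}+L_2(7L_1\tau_1^\circ+6L_2\tau_2^\circ).
\]
Substituting in \eqref{eq:mu} and \eqref{eq:TW}, we obtain
\begin{gather*}
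 T=\gamma+L_1^4\tau_1^\circ,\qquad W=2\gamma\tau_1^\circ+L_1^4(\tau_1^\circ)^2,\\
 \mu=\frac{7\beta^5}{135L_2}+L_2(7L_1\tau_1^\circ+6L_2\tau_2^\circ)-\frac76\Big(1-\frac{L_1}{6L_2}\Big)L_1^2\tau_1^\circ .
\end{gather*}
All three are holomorphic. At the given point $T=\gamma=\frac85\beta^7\neq0$ and $W=2\gamma\tau_1^\circ$, while $\mu$ equals $6L_2^2\tau_2^\circ$ plus a constant.
\end{proof}

Every $F\in K[\theta]=K[\mu,\zeta,\eta]$ has a unique expression
\begin{equation}\label{eq:F0F1}
 F=F_0(\mu,W,\eta)+T\,F_1(\mu,W,\eta),
\end{equation}
where $F_0$ and $F_1$ are polynomials with coefficients in $K$.

\begin{proposition}\label{prop:criterion}
The element \eqref{eq:F0F1} is regular along $L_1$ if and only if no coefficient of $F_0$ or $F_1$ has a pole along the prime divisor $L_1=0$ of $\operatorname{Spec}A$.
\end{proposition}

\begin{proof}
Fix $x$. Each component of the hypersurface $L_1=p^2+ub=0$ in $\C^n$ projects onto $k$-space, so Lemma~\ref{lem:local} applies at its general point. This proves that the condition is sufficient.

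Conversely, let $F$ be regular along $L_1$, and suppose that the largest order of a pole among the coefficients is $m>0$. Choose $k$ with $bJ\neq0$ such that the coefficients of $L_1^mF_0$ and $L_1^mF_1$ are defined at $(k,H)=(k,Q_1(k))$, and are not all zero there. Let $\bar F_0,\bar F_1$ be the resulting polynomials with complex coefficients.

Two points $(\pm p,k)$ of the hypersurface lie over this value of $(k,H)$. At both of them $L_1^mF$ vanishes for all $y$. By Lemma~\ref{lem:local}, $T$ takes opposite nonzero values $\pm\gamma$ at these points, and at each of them $(\mu,W,\eta)$ are affine coordinates in $y$. Thus $\bar F_0+\gamma\bar F_1=0$ and $\bar F_0-\gamma\bar F_1=0$. So $\bar F_0=\bar F_1=0$, a contradiction.
\end{proof}

Exchanging the indices $1$ and $2$ gives the corresponding criterion along $L_2$.

\section{Expansion around the crossing locus}\label{sec:crossing}

\subsection{The order of vanishing}
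Let $b_0$ be the irreducible factor of $b$ that vanishes at the point $k^0$ of assumption (2). It is unique and simple, since $db\neq0$ at $k^0$. Let $\cO$ be the localization of $A$ at the prime ideal $(L_1,b_0)$. This is a regular local ring of dimension two. Its maximal ideal is $\mathfrak m=(L_1,L_2)$, and $J$ is a unit in it. We denote its residue field by $\kappa$, and its $\mathfrak m$-adic valuation on $K$ by $\ord$.

All the derivations $D_a$ preserve $\cO$, and those with $a\geq3$ annihilate $L_1$ and $L_2$. The coefficients in \eqref{eq:X} are quadratic in $(L_1,L_2)$. So for $f\in K$ we have
\begin{equation}\label{eq:ord}
 \ord(X_if)\geq\ord f+1\quad(i=1,2),\qquad \ord(D_af)\geq\ord f\quad(a\geq3).
\end{equation}

Extend $\ord$ to a valuation on $K[\theta]=K[\xi_1,\xi_2,\eta]$ by taking the smallest order of a coefficient with respect to the variables $\xi_1,\xi_2,\eta$. By Proposition~\ref{prop:form},
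\[
 \cR\subset\cO[L_1^{-1},L_2^{-1}][\xi_1,\xi_2,\eta].
\]
The associated graded ring of the right-hand side is $\kappa[L_1^{\pm1},L_2^{\pm1}][\xi_1,\xi_2,\eta]$, graded by total degree in $(L_1,L_2)$. We write $\ini F$ for the initial form of a nonzero element $F$.

\subsection{The two reflections}
Define linear substitutions of $\xi_1,\xi_2$, fixing the $\eta_a$, by
\[
 r_1\colon\ \xi_1\mapsto\xi_1+\tfrac{14}{13}\xi_2,\quad \xi_2\mapsto-\xi_2;
 \qquad\quad
 r_2\colon\ \xi_1\mapsto-\xi_1,\quad \xi_2\mapsto\xi_2+\tfrac{14}{13}\xi_1 .
\]
On the plane $\C\xi_1+\C\xi_2$, the product $r_1r_2$ has determinant $1$ and trace
\[
 \Big(\frac{14}{13}\Big)^2-2=-\frac{142}{169}.
\]
This is not an algebraic integer, so the eigenvalues $\omega^{\pm1}$ of $r_1r_2$ are not roots of unity. Fix corresponding eigenvectors $\xi_+$ and $\xi_-$.

\begin{proposition}\label{prop:initial}
Every nonzero integral $F$ satisfies $\ord F\geq0$. If $\ord F=0$, then
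\[
 \ini F\in\kappa[\xi_+\xi_-,\eta].
\]
\end{proposition}

\begin{proof}
Write $F$ as in \eqref{eq:F0F1}. The coefficients of $F_0$ and $F_1$ lie in $\cO[L_1^{-1},L_2^{-1}]$. By Proposition~\ref{prop:criterion} they have no pole along $L_1=0$, so they lie in $\cO[L_2^{-1}]$.

The elements $\mu$, $\zeta$, $T$ and $\eta_a$ are homogeneous, so they equal their initial forms. Since $\ord\Delta=3$, we have $\ini W=\zeta^2$. The monomials $\mu^i\zeta^{2j}T^e\eta^\alpha$, with $e\in\{0,1\}$, are linearly independent over $\kappa[L_1^{\pm1},L_2^{\pm1}]$. So the terms of lowest order in \eqref{eq:F0F1} cannot cancel, and
\begin{equation}\label{eq:initial}
 \ini F\in\kappa[L_1,L_2^{\pm1}][\mu,\zeta^2,T,\eta]\subset\kappa[L_1,L_2^{\pm1}][\xi_1,\xi_2,\eta].
\end{equation}
Thus $\ini F$ involves no negative power of $L_1$. By symmetry it involves no negative power of $L_2$, and therefore $\ord F\geq0$.

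Now suppose that $\ord F=0$. Then $\ini F\in\kappa[\xi_1,\xi_2,\eta]$, so it does not change when we put $L_1=0$. By \eqref{eq:mu} and \eqref{eq:TW}, this substitution sends
\[
 \mu\mapsto\xi_1+\tfrac7{13}\xi_2,\qquad \zeta^2\mapsto\tfrac{36}{169}\xi_2^2,\qquad T\mapsto0 .
\]
All three images are fixed by $r_1$. By \eqref{eq:initial}, $\ini F$ is fixed by $r_1$, and by symmetry it is fixed by $r_2$. Finally, $r_1r_2$ multiplies $\xi_+^i\xi_-^j$ by $\omega^{i-j}$, so only monomials with $i=j$ can occur.
\end{proof}

\section{Failure of finite generation}\label{sec:final}

\subsection{The main result}
The constraint of Proposition~\ref{prop:initial} disappears a few orders higher.

\begin{lemma}\label{lem:lift}
For every homogeneous polynomial $f\in\C[\xi_1,\xi_2]$ there are an integral $F$ and an integer $m\geq0$ such that
\[
 \ord\big(F-J^m(L_1L_2)^2f\big)\geq7 .
\]
\end{lemma}

We postpone the proof to the next subsection, and first deduce the general form of our result.

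\begin{theorem}\label{thm:general}
Let $H$ be a Hamiltonian \eqref{eq:H} satisfying assumptions (1) and (2). Then every finite set of integrals is contained in a proper Poisson subalgebra of $\cR$.
\end{theorem}

\begin{proof}
For $0<\varepsilon\leq1$, define a valuation $\nu_\varepsilon$ on $K[\theta]=K[\xi_+,\xi_-,\eta]$ by
\[
 \nu_\varepsilon\Big(\sum_{i,j,\alpha} c_{ij\alpha}\,\xi_+^i\xi_-^j\eta^\alpha\Big)
 =\min_{i,j,\alpha}\big(\ord c_{ij\alpha}-\varepsilon(i-j)\big).
\]
We claim that
\begin{equation}\label{eq:poissonval}
 \nu_\varepsilon(\{F,F'\})\geq\nu_\varepsilon(F)+\nu_\varepsilon(F')\qquad(F,F'\in K[\theta]).
\end{equation}
By the Leibniz rule, it is enough to check this when each of $F,F'$ is an element of $K$ or one of the variables $\xi_\pm,\eta_a$. For $c\in K$, formulas \eqref{eq:brackets} and \eqref{eq:ord} give
\[
 \nu_\varepsilon(\{\xi_\pm,c\})\geq\ord c+1\geq\nu_\varepsilon(\xi_\pm)+\nu_\varepsilon(c),\qquad
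 \nu_\varepsilon(\{\eta_a,c\})\geq\nu_\varepsilon(c).
\]
By \eqref{eq:xibrackets},
\[
 \nu_\varepsilon(\{\xi_+,\xi_-\})\geq1-\varepsilon\geq0=\nu_\varepsilon(\xi_+)+\nu_\varepsilon(\xi_-).
\]
The remaining brackets vanish, so \eqref{eq:poissonval} holds. Consequently
\[
 \cR_\varepsilon=\{F\in\cR:\nu_\varepsilon(F)\geq0\}
\]
is a Poisson subalgebra of $\cR$.

Let $F$ be an integral. By Proposition~\ref{prop:initial}, each of its finitely many nonzero coefficients $c_{ij\alpha}$ either has order at least $1$, or has order $0$ and satisfies $i=j$. Hence $F\in\cR_\varepsilon$ for all sufficiently small $\varepsilon$. So any finite set of integrals lies in some $\cR_\varepsilon$.

It remains to see that $\cR_\varepsilon\neq\cR$. Apply Lemma~\ref{lem:lift} to $f=\xi_+^j$ with $j>4/\varepsilon$. Since $J$ is a unit in $\cO$, the coefficient of $\xi_+^j$ in the resulting integral $F$ has order exactly $4$. Therefore $\nu_\varepsilon(F)\leq4-\varepsilon j<0$.
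\end{proof}

If finitely many real integrals generated the Poisson algebra of real integrals, they would also generate its complexification $\cR$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general}, Proposition~\ref{prop:super} and Remark~\ref{rem:examples}.

\subsection{Proof of Lemma~\ref{lem:lift}}
We correct $(L_1L_2)^2f$ along each of the two hypersurfaces separately, and then reconcile the two corrections. Consider the subring
\[
 N=\C[L_1^{\pm1},L_2^{\pm1}][\xi_1,\xi_2]\subset K[\theta].
\]
Let $N^{\geq e}$ be the span of its monomials of total degree at least $e$ in $(L_1,L_2)$. Elements of $N^{\geq e}$ have order at least $e$. Put
\[
 N_1=\C[L_1,L_2^{\pm1}][\mu,W,T]\subset N,
\]
and let $N_2$ be obtained from $N_1$ by exchanging the indices $1$ and $2$. By Lemma~\ref{lem:local} and its symmetric version, the elements of $N_i$ are regular along $L_i$.

\subsubsection*{Correction along one hypersurface}
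Let $M=L_1^iL_2^jf$, where $i\geq2$, $j\in\mathbb Z$, and $f\in\C[\xi_1,\xi_2]$ is homogeneous of degree $d$. We claim that there is $\widehat M\in N_1$ with
\begin{equation}\label{eq:correction}
 \widehat M-M\in N^{\geq i+j+3},\qquad \deg_\xi(\widehat M-M)\leq d-2 .
\end{equation}
To see this, write $f$ as a homogeneous polynomial in $\mu,\zeta$ with coefficients in $\C[L_1/L_2]$. In $M$, replace each power $\zeta^{2l+e}$, where $e\in\{0,1\}$, by $W^l\zeta^e$. The result $\widehat M$ lies in $N_1$, because $i\geq2$ and $L_1^2\zeta=T$. Both assertions in \eqref{eq:correction} follow from $W=\zeta^2-\Delta$, since $\Delta$ has degree $3$ in $(L_1,L_2)$ and does not involve $\xi_1,\xi_2$. By symmetry, when $j\geq2$ and $i\in\mathbb Z$, there is an element of $N_2$ satisfying \eqref{eq:correction}.

\subsubsection*{Splitting the discrepancy}
For every $e\geq3$ we have
\begin{equation}\label{eq:split}
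 N^{\geq e}=(N_1\cap N^{\geq e})+(N_2\cap N^{\geq e}).
\end{equation}
Indeed, a monomial $L_1^iL_2^j\xi^\alpha$ with $i+j\geq e$ has $i\geq2$ or $j\geq2$. By \eqref{eq:correction}, it is the sum of an element of $N_1\cap N^{\geq e}$ or $N_2\cap N^{\geq e}$ and an element of $N^{\geq e}$ of smaller degree in $\xi$. Induction on this degree proves \eqref{eq:split}.

\subsubsection*{Construction of the integral}
Let $M=(L_1L_2)^2f$. By \eqref{eq:correction}, there are $M_1\in N_1$ and $M_2\in N_2$, both congruent to $M$ modulo $N^{\geq7}$. By \eqref{eq:split} we can write $M_1-M_2=E_1-E_2$, with $E_i\in N_i\cap N^{\geq7}$. Then
\[
 \Phi=M_1-E_1=M_2-E_2
\]
is regular along both $L_1$ and $L_2$, and $\ord(\Phi-M)\geq7$.

For $m$ large, $F=J^m\Phi$ belongs to $A[L_1^{-1},L_2^{-1}][\theta]$. By Proposition~\ref{prop:super}, for some $l$ the product $(L_1L_2)^lF$ is polynomial in the momenta, with coefficients analytic in $(x,y)$. Since $F$ is regular along $L_1$ and $L_2$, it is itself polynomial in the momenta at each point $(x,y)$. As $(L_1L_2)^l$ is monic in $p$, the division algorithm shows that the coefficients of $F$ are analytic as well. Finally, $F$ commutes with $H$ because it lies in $K[\theta]$. So $F$ is an integral with the required property. \qed

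\begin{thebibliography}{99}

\bibitem{BKM}
A.~V. Bolsinov, A.~Yu. Konyaev, and V.~S. Matveev, \emph{Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065 (2026).

\bibitem{DF}
D.~Daigle and G.~Freudenburg, \emph{A counterexample to Hilbert's fourteenth problem in dimension 5}, J. Algebra \textbf{221} (1999), 528--535.

\bibitem{Das}
C.~Daskaloyannis, \emph{Quadratic Poisson algebras of two-dimensional classical superintegrable systems and quadratic associative algebras of quantum superintegrable systems}, J. Math. Phys. \textbf{42} (2001), 1100--1119.

\bibitem{KKM}
E.~G. Kalnins, J.~M. Kress, and W.~Miller, Jr., \emph{Separation of variables and superintegrability: The symmetry of solvable systems}, IOP Publishing, Bristol, 2018.

\bibitem{Kiy}
K.~Kiyohara, \emph{Two-dimensional geodesic flows having first integrals of higher degree}, Math. Ann. \textbf{320} (2001), 487--505.

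\bibitem{Kol}
J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, with an appendix by C.~Raicu, Current developments in algebraic geometry, MSRI Publ., vol.~59, Cambridge Univ. Press, 2012, pp.~227--256.

\bibitem{MSW}
A.~Marchesiello, L.~\v{S}nobl, and P.~Winternitz, \emph{Three-dimensional superintegrable systems in a static electromagnetic field}, J. Phys. A \textbf{48} (2015), 395206.

\bibitem{MS}
V.~S. Matveev and V.~V. Shevchishin, \emph{Two-dimensional superintegrable metrics with one linear and one cubic integral}, J. Geom. Phys. \textbf{61} (2011), 1353--1377.

\bibitem{MPW}
W.~Miller, Jr., S.~Post, and P.~Winternitz, \emph{Classical and quantum superintegrability with applications}, J. Phys. A \textbf{46} (2013), 423001.

\bibitem{Nag}
M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem{Tak}
M.~Takeuchi, \emph{Killing tensor fields on spaces of constant curvature}, Tsukuba J. Math. \textbf{7} (1983), 233--255.

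\bibitem{Tho}
G.~Thompson, \emph{Killing tensors in spaces of constant curvature}, J. Math. Phys. \textbf{27} (1986), 2693--2699.

\bibitem{Tsi}
A.~V. Tsiganov, \emph{On maximally superintegrable systems}, Regul. Chaotic Dyn. \textbf{13} (2008), 178--190.

\bibitem{Val}
G.~Valent, \emph{Superintegrable models on Riemannian surfaces of revolution with integrals of any integer degree (I)}, Regul. Chaotic Dyn. \textbf{22} (2017), 319--352.

\end{thebibliography}

\end{document}
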